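\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue,urlcolor=black}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\dk}{\frac{d^dk}{(2\pi)^d}}

\title{A short proof of the rate of convergence of the critical point of the memory-$\tau$ walk in dimensions $d>4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The memory-$\tau$ walk is a walk on $\Zd$ with no loop of $\tau$ or fewer steps. For the spread-out model of range $L$ in dimensions $d>4$, Kawamoto proved that its critical point approaches that of the self-avoiding walk at the rate $L^{-d}\tau^{-(d-2)/2}$, and identified the constant. We give a short proof of this theorem. The original proof rests on the inductive approach to the lace expansion, which we replace by an elementary lemma on a scalar renewal equation. We quote the lace expansion only as an algebraic identity, and prove all the estimates on it that we need.
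\end{abstract}

\section{Introduction}

A self-avoiding walk must remember its entire past. If it remembers only its last $\tau$ steps, it becomes the memory-$\tau$ walk. Each model has a critical point, the radius of convergence of its generating function, and the distance between the two critical points measures the effect of forbidding long loops. Above four dimensions the self-avoiding walk resembles a random walk. One therefore expects this distance to be close to the mean number of returns of a random walk to its starting point after time $\tau$.

In this paper we verify this directly for the spread-out model, using the lace expansion of Brydges and Spencer \cite{bs85}. The result is a short proof of the main theorem of Kawamoto \cite{k23}.

\subsection{Motivation and known results}

Let $D$ be a probability distribution on $\Zd$ that has the symmetries of the lattice and is not concentrated at the origin $o$. Write $\mathcal W_n(x)$ for the set of sequences $\omega=(\omega(0),\dots,\omega(n))$ in $\Zd$ with $\omega(0)=o$ and $\omega(n)=x$. For $p\ge0$ and $1\le\tau\le\infty$, put
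\begin{align}
W_p(\omega)=\prod_{i=1}^npD\big(\omega(i)-\omega(i-1)\big),&&
C^\tau_{p,n}(x)=\sum_{\omega\in\mathcal W_n(x)}W_p(\omega)\prod_{\substack{0\le s<t\le n\\ t-s\le\tau}}\ind{\omega(s)\ne\omega(t)}.
\end{align}
The case $\tau=\infty$ is the self-avoiding walk, for which we drop the superscript. Let $c_n^\tau=\sum_xC^\tau_{1,n}(x)$. This sequence is submultiplicative, so $(c^\tau_n)^{1/n}$ converges to its infimum $\mu_\tau$. The susceptibility and the critical point are
\begin{align}
\chi_p^\tau=\sum_{n=0}^\infty c_n^\tau p^n,&&p_c^\tau=\frac1{\mu_\tau}.
\end{align}
Since $(\max_{x\ne o}D(x))^n\le c_n\le c_n^\tau\le1$ and $c_n^\tau\ge\mu_\tau^n$, we have
\begin{align}\label{eq:basic}
1\le p_c^\tau\le p_c<\infty,&&\lim_{p\uparrow p_c^\tau}\chi_p^\tau=\infty.
\end{align}

The critical points $p_c^\tau$ increase to $p_c$ \cite[Lemma~1.2.3]{ms93}. For the nearest-neighbor model, Fisher and Sykes \cite{fs59} and Noonan \cite{n98} computed $\mu_\tau$ for small $\tau$ in order to bound $\mu$ from above. Kesten \cite{k64} estimated $\mu_\tau-\mu$ for fixed $\tau$ as $d\to\infty$, and Hara and Slade \cite{hs95} used his estimate in their proof that $\mu$ has an asymptotic expansion in $1/d$.

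For the spread-out model in a fixed dimension $d>4$, van der Hofstad and Sakai \cite{hs05} found the leading term of $p_c-1$ for large range. Madras and Slade \cite[Lemma~6.8.6]{ms93} showed that $p_c-p_c^\tau=O(\tau^{-1-\delta})$ for $\delta<\min\{1,(d-4)/2\}$. Kawamoto \cite{k23} obtained the true exponent and the leading constant, for the following step distributions, taken from \cite{hs02}.

\begin{dfn}\label{dfn:D}
Let $h$ be a bounded, almost everywhere continuous probability density on $\Rd$ that has the symmetries of $\Zd$ and a finite moment of some order greater than $2$. Assume that $h$ lies below an integrable function that is non-increasing along each ray from the origin. For large $L$, set
\begin{align}
D(x)=\frac{h(x/L)}{\sum_{y\in\Zd}h(y/L)},&&\Sigma_h^2=\int_{\Rd}|x|^2h(x)\,d^dx.
\end{align}
\end{dfn}

\begin{rmk}\label{rmk:D}
We use two properties of $D$. The first is contained in Assumption~D of \cite{hs02}, which is verified in \cite[Appendix~A]{hs02}. Writing $\hat D(k)=\sum_xD(x)e^{ik\cdot x}$, there is an $\eta\in(0,1)$, independent of $L$, such that
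\begin{align}\label{eq:D}
\sup_xD(x)\le\eta^{-1}L^{-d},&&\eta\min\{1,L^2|k|^2\}\le1-\hat D(k)\le2-\eta\quad(k\in[-\pi,\pi]^d).
\end{align}
The second is the convergence of Riemann sums as $L\to\infty$:
\begin{align}\label{eq:riemann}
L^{-d}\sum_xh(x/L)\to1,&&L^{-d}\sum_x|x/L|^2h(x/L)\to\Sigma_h^2.
\end{align}
As in \cite[proof of Lemma~3.5]{k23}, we take \eqref{eq:riemann} to be part of the setting. It is automatic if $h(x)=O(|x|^{-d-2-\epsilon})$ for some $\epsilon>0$, and the theorem below cannot hold without it (see Section~\ref{sec:notes}).
\end{rmk}

\subsection{Main result}

We write $o_L(1)$ for a function of $L$ alone that vanishes as $L\to\infty$, and $o_\tau(1)$ likewise.

\begin{thm}[{\cite[Theorem~1.1]{k23}}]\label{thm:main}
Let $d>4$. If $L$ and $\tau$ are sufficiently large, then
\begin{align}\label{eq:main}
p_c-p_c^\tau=\frac2{d-2}\Big(\frac d{2\pi\Sigma_h^2}\Big)^{d/2}L^{-d}\tau^{-(d-2)/2}\big[1+R(L,\tau)\big],
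\end{align}
where $|R(L,\tau)|\le o_L(1)+o_\tau(1)$.
\end{thm}

The proof in \cite{k23} imports a central limit theorem and several further estimates from the inductive analysis of van der Hofstad and Slade \cite{hs02,hs03}, and then evaluates a number of Fourier integrals involving the critical two-point function. We use none of these results. The theorem allows an error $o_L(1)$, so there is no need to find the diffusion constant of the self-avoiding walk. It is enough to compare that walk with the random walk whose step distribution is $D$ itself, and this comparison takes one short lemma.

Several of our ingredients come from earlier work. The subtraction of the two critical point equations in Section~\ref{sec:outline}, and the observation that the memory-$\tau$ diagrams consist of self-avoiding lines, are as in \cite{k23}. The diagrammatic estimates are of a standard type \cite{bs85,ms93,s06}. The bootstrap argument is due to Slade \cite{s87}, and the three quantities to which we apply it are variants of those in Assumption~G of \cite{hs02}.

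The closest precedent for our comparison lemma is the work of Bolthausen, van der Hofstad and Kozma \cite{bhk18}. They compare the two-point function with that of a killed random walk with the same susceptibility, and invert the error in a convolution algebra on $\Zd$; see also \cite{hhs03,s20,ls23}. We do the same in the time variable, separately for each Fourier mode, with a weight that depends on the mode. Weighted convolution algebras are classical in renewal theory \cite{cnw73}, and Bolthausen and Ritzmann \cite{br01} analyzed the lace expansion by a fixed point argument in spaces of sequences.

\medskip\noindent{\bf Notation.}
\begin{itemize}
\item We put $\beta=L^{-d}$ and $a(k)=1-\hat D(k)$.
\item The letter $K$ denotes a constant that may change at each occurrence. It depends only on $d$ and $\eta$, as do the constants implicit in $O(\cdot)$.
\item We write $\norm{\cdot}_q$ for the norm of $\ell^q(\Zd)$, $f*g$ for convolution on $\Zd$, and $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ for $k\in[-\pi,\pi]^d$. All functions that we transform are even, so their transforms are real.
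\end{itemize}

\subsection{The lace expansion}\label{sec:lace}

An edge is a pair $st$ of integers with $s<t$, and its length is $t-s$. The only lace on $[0,m]$ with one edge is $\{0m\}$. For $N\ge2$, a lace on $[0,m]$ with $N$ edges is a set $\Gamma=\{s_1t_1,\dots,s_Nt_N\}$ such that
\[
0=s_1<s_2<t_1\le s_3<t_2\le\dots\le s_N<t_{N-1}<t_N=m.
\]
Such a lace cuts $[0,m]$ into the $2N-1$ intervals
\begin{align}\label{eq:intervals}
[s_1,s_2],\ [s_2,t_1],\ [t_1,s_3],\ [s_3,t_2],\ \dots,\ [s_N,t_{N-1}],\ [t_{N-1},t_N].
\end{align}
Each interval lies under an edge of $\Gamma$, and only the $N-2$ intervals $[t_i,s_{i+2}]$ can have length zero.

Every lace $\Gamma$ determines a set $\mathcal C(\Gamma)$ of compatible edges in $[0,m]$; see \cite[Section~5.2]{ms93} or \cite[Chapter~3]{s06}. We need two facts about this set. For $N=1$ it consists of all edges other than $0m$. For $N\ge2$ it contains every edge that lies within one of the intervals \eqref{eq:intervals}.

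Let $\mathcal L_\tau^{(N)}[0,m]$ be the set of laces on $[0,m]$ with $N$ edges, all of length at most $\tau$. Define
\begin{align}\label{eq:piN}
\pi_{p,m}^{\tau,(N)}(x)=\sum_{\omega\in\mathcal W_m(x)}W_p(\omega)\sum_{\Gamma\in\mathcal L_\tau^{(N)}[0,m]}\ \prod_{st\in\Gamma}\ind{\omega(s)=\omega(t)}\prod_{\substack{st\in\mathcal C(\Gamma)\\ t-s\le\tau}}\ind{\omega(s)\ne\omega(t)}
\end{align}
and $\pi_{p,m}^\tau=\sum_{N\ge1}(-1)^N\pi_{p,m}^{\tau,(N)}$. The lace expansion \cite{bs85}, \cite[Section~5.2]{ms93} is the identity
\begin{align}\label{eq:lace}
C^\tau_{p,n}=pD*C^\tau_{p,n-1}+\sum_{m=1}^n\pi^\tau_{p,m}*C^\tau_{p,n-m}\qquad(n\ge1).
\end{align}
It is purely algebraic and holds for all $p$, $\tau$ and $D$. The term $m=1$ vanishes if $D(o)=0$.

Two consequences of \eqref{eq:piN} are immediate. First, $\pi^\tau_{p,m}=\pi_{p,m}$ for $m\le\tau$. Second, removing the first step of a self-avoiding loop leaves a self-avoiding walk, so
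\begin{align}\label{eq:pi1}
\pi_{p,m}^{\tau,(1)}(x)=\ind{x=o}\,\ind{m\le\tau}\,p\,(D*C_{p,m-1})(o).
\end{align}
Finally, let $\hat\Pi_p^\tau=\sum_{m\ge1}\hat\pi^\tau_{p,m}(0)$. If this series converges absolutely and $p<p_c^\tau$, then summing \eqref{eq:lace} over $x$ and $n$ gives
\begin{align}\label{eq:chi}
p+\hat\Pi_p^\tau=1-1/\chi_p^\tau.
\end{align}

\subsection{Outline of the proof}\label{sec:outline}

The theorem follows from two propositions. The first concerns only the random walk.

\begin{prp}\label{prp:rw}
There is a constant $\kappa=\kappa(d,\eta)$ such that $\norm{D^{*n}}_\infty\le\kappa\beta n^{-d/2}$ for all $n\ge1$ and all large $L$. Moreover,
\begin{align}\label{eq:llt}
\beta^{-1}n^{d/2}D^{*n}(o)\to\Big(\frac d{2\pi\Sigma_h^2}\Big)^{d/2}\qquad\text{as }\min\{L,n\}\to\infty.
\end{align}
\end{prp}

\begin{prp}\label{prp:pi}
Let $d>4$ and let $L$ be sufficiently large. For $p\le p_c$, $1\le\tau\le\infty$ and $m\ge1$,
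\begin{align}\label{eq:pibounds}
\hat\pi^{\tau,(1)}_{p,m}(0)\le K\beta m^{-d/2},&&\sum_{N\ge2}\hat\pi^{\tau,(N)}_{p,m}(0)\le K\beta^2m^{-d/2}.
\end{align}
In addition,
\begin{align}\label{eq:loop}
\big|\hat\pi^{(1)}_{p_c,m}(0)-D^{*m}(o)\big|\le K\beta^{3/2}m^{-d/2}.
\end{align}
\end{prp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:pibounds}, $\hat\Pi^\tau_p$ is a power series in $p$ that converges absolutely at $p_c$. Letting $p\uparrow p_c^\tau$ in \eqref{eq:chi} and using \eqref{eq:basic}, we get $p_c^\tau+\hat\Pi^\tau_{p_c^\tau}=1$ for every $\tau\le\infty$. For finite $\tau$, we compare this equation with the one for $\tau=\infty$ and obtain
\begin{align}\label{eq:subtract}
(p_c-p_c^\tau)+\big(\hat\Pi^\tau_{p_c}-\hat\Pi^\tau_{p_c^\tau}\big)=\hat\Pi^\tau_{p_c}-\hat\Pi_{p_c}=\sum_{m>\tau}\big[\hat\pi^\tau_{p_c,m}(0)-\hat\pi_{p_c,m}(0)\big].
\end{align}
For $1\le p\le p_c$ we have $|\partial_p\hat\Pi^\tau_p|\le\sum_mm|\hat\pi^\tau_{p,m}(0)|\le K\beta$, because $d>4$. The left side of \eqref{eq:subtract} is therefore $(p_c-p_c^\tau)(1+O(\beta))$. On the right side, $\pi^{\tau,(1)}_{p_c,m}=0$, so each summand equals $D^{*m}(o)+O(\beta^{3/2}m^{-d/2})$ by Proposition~\ref{prp:pi}. Since $D^{*m}(o)\le\kappa\beta m^{-d/2}$, it follows that
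\begin{align}\label{eq:returns}
p_c-p_c^\tau=\sum_{m>\tau}D^{*m}(o)+O\big(\beta^{3/2}\tau^{-(d-2)/2}\big)\qquad\text{for all }\tau\ge1.
\end{align}
Now insert \eqref{eq:llt} and $\sum_{m>\tau}m^{-d/2}=\frac2{d-2}\tau^{-(d-2)/2}(1+O(1/\tau))$. This gives \eqref{eq:main}, where $\rho(t)=\sup_{L,\tau\ge t}|R(L,\tau)|$ tends to $0$ as $t\to\infty$. Finally, $|R(L,\tau)|\le\rho(\min\{L,\tau\})\le\rho(L)+\rho(\tau)$.
\end{proof}

\subsection{Organization of the paper}

Section~\ref{sec:renewal} contains the comparison lemma. Propositions~\ref{prp:rw} and~\ref{prp:pi} are proved in Sections~\ref{sec:rw} and~\ref{sec:pi}, respectively. Section~\ref{sec:notes} collects some remarks that are not needed for the proof.

\section{A lemma on the recursion relation}\label{sec:renewal}

For each fixed $k$, the Fourier transform of \eqref{eq:lace} is a perturbation of a recursion $f_n=rf_{n-1}$. The following lemma shows that the solution stays close to $r^n$ if the total mass of the perturbation is small compared with $1-r$.

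\begin{lmm}\label{lmm:renewal}
Let $d>4$ and $\eta\in(0,1)$. There is an $\varepsilon_0=\varepsilon_0(d,\eta)>0$ with the following property. Let $0\le\varepsilon\le\varepsilon_0$, $r\in[-1+\eta,1)$ and $b=1-r$, and suppose that
\begin{align}\label{eq:e}
|e_m|\le\varepsilon m^{-d/2}\quad(m\ge1),&&\Big|\sum_{m\ge1}e_m\Big|\le\varepsilon b.
\end{align}
If $f_0=1$ and $f_n=rf_{n-1}+\sum_{m=1}^ne_mf_{n-m}$ for $n\ge1$, then
\begin{align}\label{eq:renewal}
|f_n-r^n|\le K\varepsilon\min\big\{1,\ (1+nb)^{-d}+b^{-2}n^{-d/2}\big\}\qquad(n\ge1).
\end{align}
\end{lmm}

\begin{proof}
Considering $r\ge0$ and $r<0$ separately, we see that $1-|r|\ge\eta b/2$. Hence
\begin{align}\label{eq:r}
|r|^{n/2}\le e^{-\eta nb/4}\le\frac K{(1+nb)^d},&&\sum_{j=0}^{n-1}|r|^j\le\frac{Kn}{1+nb}.
\end{align}
Introduce the weight
\[
\psi_t=\frac b{(1+tb)^d}+\frac{(1+t)^{1-d/2}}{1+tb}\qquad(t\ge0).
\]
It is decreasing and satisfies $\psi_{t/2}\le2^d\psi_t$. Since $b\le2$ and $d>4$, its sum over the integers is bounded uniformly in $b$. One of $j$ and $n-j$ is always at least $n/2$, so
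\begin{align}\label{eq:psi}
\sum_{j\ge0}\psi_j\le K,&&\sum_{j=0}^n\psi_j\psi_{n-j}\le K\psi_n.
\end{align}

Iterating the term $rf_{n-1}$ in the recursion gives
\begin{align}\label{eq:duhamel}
f_n=r^n+\sum_{j=1}^nq_jf_{n-j},&&\text{where}\quad q_n=\sum_{m=1}^ne_mr^{n-m}.
\end{align}
We claim that $|q_n|\le K\varepsilon\psi_n$. To see this, write
\[
q_n=\sum_{m\le n/2}e_mr^{n-m}(1-r^m)+r^n\sum_{m\le n/2}e_m+\sum_{n/2<m\le n}e_mr^{n-m}.
\]
Since $|1-r^m|\le mb$ and $\sum_mm^{1-d/2}<\infty$, the first term is at most $K\varepsilon b|r|^{n/2}$ in absolute value. By the two bounds in \eqref{eq:e}, the second is at most $K\varepsilon(b+n^{1-d/2})|r|^n$. The third is at most $K\varepsilon n^{-d/2}\sum_{j<n}|r|^j$. The claim now follows from \eqref{eq:r}.

By \eqref{eq:r}, there is an $A=A(d,\eta)$ such that $|r|^n\le\phi_n:=\min\{1,A\psi_n/b\}$ for all $n\ge0$. The claim and the two bounds in \eqref{eq:psi} give
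\[
\sum_{j=1}^n|q_j|\phi_{n-j}\le K\varepsilon\phi_n.
\]
Choose $\varepsilon_0$ so that this $K$ satisfies $K\varepsilon_0\le1/2$. Then \eqref{eq:duhamel} and induction yield $|f_n|\le2\phi_n$ for all $n$. Using \eqref{eq:duhamel} once more, we get $|f_n-r^n|\le2K\varepsilon\phi_n$. This proves \eqref{eq:renewal}, because $\psi_n/b\le(1+nb)^{-d}+b^{-2}n^{-d/2}$.
\end{proof}

\section{Estimation of the proportionality constant}\label{sec:rw}

The constant in \eqref{eq:main} comes from the local limit theorem for the random walk. We include the usual proof, because we need uniformity in $L$. Let $\Lambda=\{k:|k|\le1/L\}$, and let $\Lambda^c$ be its complement in $[-\pi,\pi]^d$. By Parseval's identity and \eqref{eq:D},
\begin{align}\label{eq:parseval}
\int_{[-\pi,\pi]^d}\hat D(k)^2\dk=\norm D_2^2\le\norm D_\infty\le K\beta.
\end{align}

\begin{proof}[Proof of Proposition~\ref{prp:rw}]
By \eqref{eq:D}, we have $|\hat D(k)|\le1-\eta a(k)/2\le e^{-\eta^2L^2|k|^2/2}$ on $\Lambda$, and $|\hat D(k)|\le1-\eta$ on $\Lambda^c$. Together with \eqref{eq:parseval}, this gives, for $n\ge2$,
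\begin{align}\label{eq:split}
\int_\Lambda|\hat D(k)|^n\dk\le K\beta n^{-d/2},&&\int_{\Lambda^c}|\hat D(k)|^n\dk\le K\beta(1-\eta)^{n-2}.
\end{align}
The bound on $\norm{D^{*n}}_\infty$ follows by Fourier inversion for $n\ge2$, and from \eqref{eq:D} for $n=1$.

Now let $L$ and $n$ tend to infinity along any sequence. Let $Y_L=X/L$, where $X$ has law $D$. The function $h$ is Riemann integrable on cubes, so \eqref{eq:riemann} shows that $Y_L$ converges in law to the density $h$ and that $\E|Y_L|^2\to\Sigma_h^2$. In particular, $|Y_L|^2$ is uniformly integrable. We have $|n(1-\cos(t/\sqrt n))-t^2/2|\le t^2\min\{1,t^2/n\}$, and $\E(l\cdot Y_L)^2=|l|^2\,\E|Y_L|^2/d$ by symmetry. Hence, for each $l\in\Rd$,
\[
n\,a\Big(\frac l{L\sqrt n}\Big)=\E\Big[n\Big(1-\cos\frac{l\cdot Y_L}{\sqrt n}\Big)\Big]\to\frac{\Sigma_h^2|l|^2}{2d}.
\]
By \eqref{eq:split}, the region $\Lambda^c$ contributes $o(1)$ to $\beta^{-1}n^{d/2}D^{*n}(o)$. On $\Lambda$ we substitute $k=l/(L\sqrt n)$. Dominated convergence, with majorant $e^{-\eta^2|l|^2/2}$, then gives
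\[
\beta^{-1}n^{d/2}D^{*n}(o)\to\int_{\Rd}e^{-\Sigma_h^2|l|^2/(2d)}\frac{d^dl}{(2\pi)^d}=\Big(\frac d{2\pi\Sigma_h^2}\Big)^{d/2}.\qedhere
\]
\end{proof}

\section{Bounds on the lace-expansion coefficients}\label{sec:pi}

In this section $d>4$ and $L$ is sufficiently large, depending only on $d$ and $h$. We often omit the subscript $p$. Let $w_k(x)=1-\cos(k\cdot x)$, so that $\hat f(0)-\hat f(k)=\sum_xw_k(x)f(x)$ for even $f$. We use the pointwise inequalities
\begin{align}\label{eq:elementary}
C_{n+n'}\le C_n*C_{n'},&&C_n\le pD*C_{n-1},&&w_k\Big(\sum_{j=1}^Jy_j\Big)\le J\sum_{j=1}^Jw_k(y_j).
\end{align}
The first two come from dropping constraints. The third follows from $w_k(x)=2\sin^2(k\cdot x/2)$, the subadditivity of $|\sin|$, and the Cauchy--Schwarz inequality.

We run a bootstrap argument on the function
\begin{align}\label{eq:F}
F(p)=\sup_{n\ge1}\max\bigg\{\norm{C_{p,n}}_1,\ \frac{\norm{C_{p,n}}_\infty}{\kappa\beta n^{-d/2}},\ \sup_{k\ne0}\frac{\norm{w_kC_{p,n}}_1}{n\,a(k)}\bigg\},
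\end{align}
which involves only the self-avoiding walk.

\begin{lmm}\label{lmm:diagram}
If $F(p)\le3$, then \eqref{eq:pibounds} holds at $p$ for all $\tau\le\infty$ and $m\ge1$, and
\begin{align}\label{eq:picos}
\sum_{m\ge1}\norm{w_k\pi_{p,m}}_1\le K\beta a(k)\qquad(k\in[-\pi,\pi]^d).
\end{align}
\end{lmm}

\begin{lmm}\label{lmm:improve}
Suppose that $p<p_c$ and $F(p)\le3$, and let $\lambda=1-1/\chi_p$. Then $F(p)\le2$, $p\le1+K\beta$, and
\begin{align}\label{eq:compare}
\norm{D*C_{p,n-1}-\lambda^{n-1}D^{*n}}_\infty\le K\beta^{3/2}n^{-d/2}\qquad(n\ge1).
\end{align}
\end{lmm}

\begin{proof}[Proof of Proposition~\ref{prp:pi}]
We first show that $F$ is continuous on $[0,p_c)$. It has the form $F(p)=\sup_{n\ge1}\gamma_np^n$ with $\gamma_n$ independent of $p$, so it suffices to check that $\gamma_np^n\to0$ for each $p<p_c$. For the first two entries in \eqref{eq:F}, this holds because $\norm{C_{p,n}}_\infty\le\norm{C_{p,n}}_1=c_np^n$ decays exponentially. For the third, we distribute $w_k$ over the $n$ steps of the walk by \eqref{eq:elementary}, and obtain
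\[
\frac{\norm{w_kC_{p,n}}_1}{n\,a(k)}\le p^n\sum_{j=1}^nc_{j-1}c_{n-j}.
\]
The right side is the $n$th term of the convergent series $p\chi_p^2$, so it also tends to $0$.

We have $F(0)=0$, and by Lemma~\ref{lmm:improve} the function $F$ takes no value in $(2,3]$ on $[0,p_c)$. Hence $F\le2$ on $[0,p_c)$. Letting $p\uparrow p_c$ for each fixed $n$ gives $F(p_c)\le2$ as well. Lemma~\ref{lmm:diagram} now yields \eqref{eq:pibounds} for all $p\le p_c$.

Finally, let $p\uparrow p_c$ in Lemma~\ref{lmm:improve}. Then $\lambda\to1$ by \eqref{eq:basic}, so $1\le p_c\le1+K\beta$ and
\[
|(D*C_{p_c,m-1})(o)-D^{*m}(o)|\le K\beta^{3/2}m^{-d/2}.
\]
Together with \eqref{eq:pi1} and $D^{*m}(o)\le\kappa\beta m^{-d/2}$, this proves \eqref{eq:loop}.
\end{proof}

\subsection{Proof of Lemma~\ref{lmm:diagram}}

Since $p(1-D(o))=\norm{C_1}_1\le3$, we have $p\le6$. The first bound in \eqref{eq:pibounds} then follows from \eqref{eq:pi1}, using $D(o)\le K\beta$ for $m=1$ and $\norm{C_{m-1}}_\infty\le K\beta m^{-d/2}$ for $m\ge2$. The term $N=1$ does not contribute to \eqref{eq:picos}, because $w_k(o)=0$.

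For $N\ge2$ we use the estimates
\begin{align}\label{eq:lines}
B:=\sum_{n\ge1}\norm{C_n}_2\le K\beta^{1/2},&&\sum_{n\ge0}\norm{w_kC_n}_\infty\le Ka(k).
\end{align}
The first holds because $\norm{C_n}_2^2\le\norm{C_n}_1\norm{C_n}_\infty\le K\beta n^{-d/2}$ and $d>4$. In the second, the term $n=0$ vanishes and the term $n=1$ is at most $3a(k)$. For $n\ge2$, write $n=n'+n''$ with $n',n''\ge n/3$. Then \eqref{eq:elementary} gives the summable bound
\[
\norm{w_kC_n}_\infty\le2\norm{w_kC_{n'}}_1\norm{C_{n''}}_\infty+2\norm{C_{n'}}_\infty\norm{w_kC_{n''}}_1\le K\beta n^{1-d/2}a(k).
\]

Consider a lace and a walk that contribute to \eqref{eq:piN}, and let $m_1,\dots,m_{2N-1}$ be the lengths of the intervals \eqref{eq:intervals}. Each $m_j$ is at most $\tau$, so the walk is self-avoiding on each interval. Put $u_i=\omega(s_{i+1})-\omega(s_i)$ for $1\le i<N$, and $u_0=u_N=o$. Since $\omega(s_i)=\omega(t_i)$, the displacements of the walk over the intervals are
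\[
y_{2i-1}=u_{i-1}+u_i\quad(1\le i\le N),\qquad y_{2i}=-u_i\quad(1\le i<N).
\]
Dropping all constraints between different intervals, we get
\begin{align}\label{eq:diagram}
\hat\pi_m^{\tau,(N)}(0)\le\sum_{m_1+\dots+m_{2N-1}=m}\ \sum_{u_1,\dots,u_{N-1}}\ \prod_{i=1}^{2N-1}C_{m_i}(y_i),
\end{align}
where $N+1$ specified lengths are required to be positive.

For any non-negative functions $g_1,\dots,g_{2N-1}$ and any index $j$,
\begin{align}\label{eq:CS}
\sum_{u_1,\dots,u_{N-1}}\ \prod_{i=1}^{2N-1}g_i(y_i)\le\norm{g_j}_\infty\prod_{i\ne j}\norm{g_i}_2.
\end{align}
Indeed, $u_i$ occurs only in the factors numbered $2i-1$, $2i$ and $2i+1$. Remove the $j$th factor by bounding it by its supremum. If $j=2i$, also remove the factors $2i\pm1$ by applying the Cauchy--Schwarz inequality to the sum over $u_i$. On each side of the resulting gap, the nearest variable now occurs in just two factors. Summing over it by Cauchy--Schwarz removes these two factors and widens the gap. We repeat this until no factor is left.

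In \eqref{eq:diagram}, some $m_j$ is at least $m/(2N-1)$. We apply \eqref{eq:CS} with this $j$, and bound $\norm{C_{m_j}}_\infty$ by $3\kappa\beta(2N/m)^{d/2}$. The other lengths determine $m_j$, and we sum over them freely. At least $N$ of them must be positive, and these contribute a factor $B$ each. Each of the remaining $N-2$ contributes at most $1+B\le2$. There are $2N-1$ choices of $j$, so
\[
\hat\pi_m^{\tau,(N)}(0)\le KN^{1+d/2}(2B)^N\beta m^{-d/2}.
\]
Summing over $N\ge2$ and using $B^2\le K\beta$ gives the second bound in \eqref{eq:pibounds}.

For \eqref{eq:picos}, we insert the factor $w_k(\omega(m))\le(2N-1)\sum_jw_k(y_j)$ in \eqref{eq:diagram}. In the $j$th term we apply \eqref{eq:CS} with $g_j=w_kC_{m_j}$. Summing over all the lengths by \eqref{eq:lines}, we obtain
\[
\sum_{m\ge1}\norm{w_k\pi_m^{(N)}}_1\le KN^2(2B)^Na(k).
\]
The sum over $N\ge2$ is at most $K\beta a(k)$. \qed

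\subsection{Proof of Lemma~\ref{lmm:improve}}

By Lemma~\ref{lmm:diagram}, we have $\norm{\pi_m}_1\le K\beta m^{-d/2}$, and so $|\hat\Pi_p|\le K\beta$. Thus \eqref{eq:chi} applies and gives $p+\hat\Pi_p=\lambda\in[0,1)$. In particular, $p\le1+K\beta$.

Fix $k$. The Fourier transform of \eqref{eq:lace} is the recursion of Lemma~\ref{lmm:renewal}, with
\[
f_n=\hat C_n(k),\qquad r=\lambda\hat D(k),\qquad e_m=\hat\pi_m(k)-\ind{m=1}\,\hat\Pi_p\hat D(k).
\]
By \eqref{eq:D}, we have $r\in[-1+\eta,1)$ and $b=1-\lambda+\lambda a(k)\ge a(k)/2$. Also $|e_m|\le K\beta m^{-d/2}$, and \eqref{eq:picos} gives
\[
\Big|\sum_{m\ge1}e_m\Big|=\Big|\sum_{m\ge1}\big[\hat\pi_m(k)-\hat\pi_m(0)\big]+\hat\Pi_p\,a(k)\Big|\le K\beta a(k)\le K\beta b.
\]
Lemma~\ref{lmm:renewal} therefore applies with $\varepsilon=K\beta$. For $n\ge1$ it yields
\begin{align}\label{eq:fourier}
\big|\hat C_n(k)-\lambda^n\hat D(k)^n\big|\le K\beta\min\big\{1,\ (1+na(k))^{-d}+a(k)^{-2}n^{-d/2}\big\}.
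\end{align}

We next prove \eqref{eq:compare}. On $\Lambda$ we have $a(k)\ge\eta L^2|k|^2$. On $\Lambda^c$ we have $a(k)\ge\eta$, and $\int|\hat D|\le K\beta^{1/2}$ by \eqref{eq:parseval}. Since $|k|^{-4}$ is locally integrable for $d>4$,
\begin{align}\label{eq:integral}
\int_{[-\pi,\pi]^d}|\hat D(k)|\Big[(1+na(k))^{-d}+a(k)^{-2}n^{-d/2}\Big]\dk\le K\big(\beta+\beta^{1/2}\big)n^{-d/2},
\end{align}
where the two terms on the right come from $\Lambda$ and $\Lambda^c$, respectively. Multiplying \eqref{eq:fourier} by $|\hat D(k)|$ and integrating proves \eqref{eq:compare} for $n\ge2$. For $n=1$ its left side is zero.

It remains to bound the three entries in \eqref{eq:F}. By \eqref{eq:fourier}, $|\hat C_n(k)|\le1+K\beta$ for all $n$ and $k$, and in particular $\norm{C_n}_1\le1+K\beta$. By \eqref{eq:elementary}, \eqref{eq:compare} and Proposition~\ref{prp:rw},
\[
\norm{C_n}_\infty\le p\norm{D*C_{n-1}}_\infty\le(1+K\beta^{1/2})\,\kappa\beta n^{-d/2}.
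\]
For the third entry, let $J_m=\ind{m=1}\,pD+\pi_m$. Then \eqref{eq:lace} says that $\sum_n\hat C_n(k)z^n=(1-\sum_m\hat J_m(k)z^m)^{-1}$ as formal power series. We subtract this identity from the same identity at $k=0$, and take the coefficient of $z^n$:
\[
\norm{w_kC_n}_1=\hat C_n(0)-\hat C_n(k)=\sum_{m=1}^n\big[\hat J_m(0)-\hat J_m(k)\big]\sum_{i=0}^{n-m}\hat C_i(0)\,\hat C_{n-m-i}(k).
\]
The inner sum is at most $(1+K\beta)n$ in absolute value. By \eqref{eq:picos}, $\sum_m|\hat J_m(0)-\hat J_m(k)|\le(p+K\beta)a(k)$. Hence $\norm{w_kC_n}_1\le(1+K\beta)\,na(k)$. Altogether, $F(p)\le1+K\beta^{1/2}\le2$. \qed

\section{Notes}\label{sec:notes}

\begin{itemize}
\item The factor $\beta^{3/2}$ in \eqref{eq:returns} can be improved to $\beta^2$. For $m\ge2$, apply \eqref{eq:lace} once to write
\[
D*C_{m-1}=pD^{*2}*C_{m-2}+\sum_{j=1}^{m-1}\pi_j*D*C_{m-1-j}.
\]
The sum over $j$ is $O(\beta^2m^{-d/2})$ in the supremum norm. The first term is handled by \eqref{eq:fourier} and \eqref{eq:integral} with $\hat D^2$ in place of $|\hat D|$, which turns $\beta^{1/2}$ into $\beta$. So \eqref{eq:loop} holds with $\beta^2$ for $m\ge2$. If $D(o)=0$, the case $\tau=1$ then recovers the formula $p_c=1+\sum_{m\ge2}D^{*m}(o)+O(\beta^2)$ of \cite{hs05}.

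\item The proof of \eqref{eq:returns} uses \eqref{eq:D} but not \eqref{eq:riemann}. Let $\sigma^2=\sum_x|x|^2D(x)$. If we let $\tau\to\infty$ in \eqref{eq:returns} with $L$ fixed and apply the classical local limit theorem, we see that the conclusion of Theorem~\ref{thm:main} forces $\sigma^2/L^2\to\Sigma_h^2$. This makes the variables $Y_L$ of Section~\ref{sec:rw} tight, and both limits in \eqref{eq:riemann} follow. Thus \eqref{eq:riemann} is necessary for the theorem.

\item It is also shown in \cite[Proposition~1.3]{k23} that the total contribution of the terms $N\ge2$ is of exact order $\beta^2\tau^{-(d-2)/2}$. Theorem~\ref{thm:main} needs only the upper bound, and we have not reproved the lower bound.
\end{itemize}

\end{document}
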